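# A short proof that Cournot–Nash equilibria on the sphere exist and are regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren proved that the nonlocal Monge–Ampère equation for Cournot–Nash equilibria on the round sphere is solvable when the interaction kernel is small. We give a short proof that uses only textbook elliptic theory and needs neither smallness nor symmetry of the kernel. A single upper bound on the Laplacian of the dual potential replaces both the stay-away estimate from the cut locus and the Ma–Trudinger–Wang estimate. The bound comes from rotation invariance and Euler's series for the cotangent.

## 1. The theorem

Let $\mathbb S^n$, $n\ge1$, be the unit sphere and let $c(x,y)=\frac12d(x,y)^2$. Let $\mu=\rho\,d\mathrm{vol}$ be a probability measure and $m=\sigma\,d\mathrm{vol}$ a background measure, with $\rho,\sigma$ smooth and positive. In the model of Blanchet and Carlier [BC1], if actions are distributed according to $\nu$, an agent of type $x$ who takes action $y$ pays
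$$c(x,y)+f\Big(\frac{d\nu}{dm}(y)\Big)+\int\phi(y,z)\,d\nu(z)+V(y).$$
A map $T$ is a *Cournot–Nash equilibrium* if $T(x)$ minimizes this cost for every $x$, with $\nu=T_\#\mu$.

Warren's equation [W, (2.8), (3.2)] asks for a function $u$ with $|\nabla u|<\pi$ such that $T(x)=\exp_x\nabla u(x)$ satisfies
$$\frac{\det\big(u_{ij}(x)+c_{ij}(x,Tx)\big)}{|\det c_{is}(x,Tx)|}=\frac{\rho(x)}{\sigma(Tx)\,f^{-1}(Q(x))},\tag{1}$$
$$Q(x)=-u(x)-c(x,Tx)-\int\phi(Tx,Tz)\,d\mu(z)-V(Tx).$$
Here $i,j$ denote derivatives in $x$ and $s$ a derivative in $y$, in orthonormal frames. The factor $\sigma$, suppressed in [W], is $1$ when $m$ is the volume measure.

**Theorem.** *Let $f\in C^1(0,\infty)$ satisfy $f'>0$, $f(0^+)=-\infty$ and $f(\infty)=\infty$. Let $\phi$ and $V$ be Lipschitz.*

*(a) Equation (1) has a solution $u$ that lies in $C^{2,\alpha}$ for every $\alpha\in(0,1)$, with $(u_{ij}+c_{ij})>0$. The map $T$ is a diffeomorphism and a Cournot–Nash equilibrium.*

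*(b) If $f,\phi,V$ are locally $C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$, then $u\in C^{k+2,\alpha}$. In particular, $u\in C^\infty$ when the data are $C^\infty$.*

Warren's main theorem [W, Theorem 6] asserts the existence of a "smooth" solution. It assumes in addition that $f\in C^2$, that $\phi$ is symmetric, and that $\max|\phi|<1/h_{\max}$ for a constant $h_{\max}$ determined by the data.

The word "smooth" there must mean either "classical" or "as smooth as the data allow", because a Lipschitz $V$ need not admit even a $C^3$ solution. Indeed, take $f=\log$, $\phi=0$ and $V(y)=|y_1|$. If $u\in C^3$ solved (1), then $T$ would be a surjective $C^2$ local diffeomorphism, and (1) would give $Q\in C^1$. Then $V\circ T$, and hence $V$, would be $C^1$, which is false. Parts (a) and (b) prove the theorem in both readings.

### Previous proofs

Warren applies the continuity method to the nonlocal equation. His proof has four substantial ingredients:

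1. the theorem of Delanoë and Loeper [DL] that the map stays away from the cut locus;
2. Loeper's theorem [L] that the Ma–Trudinger–Wang tensor of the sphere is uniformly positive;
3. the second-derivative calculation of Ma, Trudinger and Wang [MTW], redone for an unknown target density;
4. the inversion of a nonlocal linearized operator, which is where smallness is used.

Brendle, Léger, McCann and Rankin [BLMR] later gave a geometric derivation of the estimate in [MTW]. It takes the positivity in item 2 as a hypothesis, works away from the cut locus, and uses two derivatives of both densities.

Another route can be assembled from the literature. For symmetric $\phi$, one takes the variational equilibrium of [BC1] and bootstraps with the regularity theory of optimal maps on the sphere [L, LTW]. This also avoids smallness. However, the theory it quotes contains items 1–3, together with the Hölder and $C^{2,\alpha}$ theory of weak solutions.

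### What is new

The contribution is the proof, which quotes no result from optimal transport. Items 1–3 are replaced by a calculus lemma (Lemma 2) and one scalar estimate (Proposition 3). That estimate uses only one derivative of the unknown density, so it covers Lipschitz data directly. Item 4 disappears, because we freeze the interaction term and apply Schauder's fixed point theorem.

Several ideas are borrowed.

- Lemma 1 is standard; compare [Mc, D]. The divergence form of the linearization also appears in [W].
- Lemma 2 is a quantitative form of the nonnegative cross-curvature of the sphere, due to Kim and McCann [KM], and of Sei's log-concavity of the Jacobian [S]. We prove it directly.
- The use of $\sum_{i\ge2}w^{ii}$ in Proposition 3 comes from [MTW].
- Saving a derivative of the density by Moser iteration follows Chen and He [CH], who treated the complex Monge–Ampère equation.
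- Fixed point arguments for Cournot–Nash equilibria are classical; see [BC2].

### Tools

We use linear elliptic theory, the Sobolev inequality, Schauder's fixed point theorem, and the following standard form of the Evans–Krylov theorem.

**(R)** *Let $v\in C^2(B_1)$ solve $\log\det(D^2v+E)=\beta$ in $B_1\subset\mathbb R^n$. Suppose that the symmetric matrix field $E$ and the function $\beta$ are Lipschitz, and that $N^{-1}I\le D^2v+E\le NI$. Then for every $\alpha\in(0,1)$, $\|v\|_{C^{2,\alpha}(B_{1/2})}$ is bounded in terms of $n,\alpha,N,\sup|v|$ and the $C^{0,1}$ norms of $E$ and $\beta$. If $E,\beta\in C^{k,\alpha}$, then $v\in C^{k+2,\alpha}_{\rm loc}$.*

For one small $\alpha$, this is [CC, Theorems 6.6 and 8.1]. Those theorems apply because, on the given range, $\log\det H$ equals the concave, uniformly elliptic operator $\inf_{N^{-1}I\le a\le NI}(\operatorname{tr}aH-\log\det a-n)$. The rest follows from difference quotients and the linear $L^p$ and Schauder estimates [GT, Theorems 9.11 and 6.17].

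## 2. Gradient maps

Our unknown will be the function $v(y)$ that represents the part of the cost other than $c$. For $v\in C^2(\mathbb S^n)$ put
$$S(y)=S_v(y)=\exp_y\nabla v(y),\qquad p=\nabla v,\qquad r=|p|.$$
For $r<\pi$ define
$$\kappa=\frac{1-r\cot r}{r^2},\qquad A(p)=I-\kappa\,(r^2I-p\otimes p),\qquad \ell(p)=\log\frac r{\sin r},\qquad w=\nabla^2v+A(\nabla v).$$
These are smooth in $p$, also at $p=0$. We have $\kappa>0$ and $A\le I$, and $\kappa\to\infty$ as $r\to\pi$. Call $v$ *admissible* if $r<\pi$ and $w>0$ everywhere.

The vector $DS\,\xi$ is the value at time $1$ of the Jacobi field along $t\mapsto\exp_y tp$ with initial value $\xi$ and initial derivative $\nabla^2v\,\xi$. In a parallel orthonormal frame whose first vector points along $p$, this gives
$$DS=\operatorname{diag}(1,\cos r,\dots,\cos r)+P\,\nabla^2v=Pw,\tag{2}$$
where $P=d(\exp_y)_p=\operatorname{diag}\big(1,\frac{\sin r}r,\dots,\frac{\sin r}r\big)$. For admissible $v$ we may therefore set
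$$G[v]=\log\det DS=\log\det w-(n-1)\ell(\nabla v),\qquad F[v]=G[v]+\log\rho\circ S.\tag{3}$$

**Lemma 1.** *Let $v$ be admissible and let $J=e^{F[v]}$.*

*(i) $S$ is a diffeomorphism, and $S^{-1}$ pushes $\mu$ forward to $J\,d\mathrm{vol}$.*

*(ii) For every $x$, the unique minimizer of $c(x,\cdot)+v$ is $S^{-1}(x)$.*

*(iii) If $v$ is smooth, the linearization of $F$ at $v$ is $L\eta=J^{-1}\operatorname{div}(Jw^{-1}\nabla\eta)$.*

*Proof.* (i) By (2), $S$ is an orientation-preserving local diffeomorphism, hence a covering. It is homotopic to the identity, so it has one sheet. By (3), $S^*\mu=J\,d\mathrm{vol}$.

(ii) A minimizer $y$ is not the antipode of $x$, since on leaving that point $c(x,\cdot)$ decreases at rate $\pi>|\nabla v|$. Hence $\nabla v(y)=-\nabla_yc(x,y)=\exp_y^{-1}x$, that is, $S(y)=x$.

(iii) Put $Y=w^{-1}\nabla\eta$. By (2), $\partial_tS_{v+t\eta}=P\nabla\eta=DS\,Y$ at $t=0$. So the derivative of $S_{v+t\eta}^*\mu$ is the Lie derivative of $J\,d\mathrm{vol}$ along $Y$, which is $\operatorname{div}(JY)\,d\mathrm{vol}$. ∎

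**Lemma 2.** *Let $v$ be admissible, $\eta\in C^2$ and $q=\nabla\eta$. Then $G''(\eta):=\frac{d^2}{dt^2}\big|_{t=0}G[v+t\eta]$ satisfies*
$$-G''(\eta)\ \ge\ \pi^{-2}\operatorname{tr}\big(w^{-1}(|q|^2I-q\otimes q)\big)+(n-1)\kappa|q|^2\ \ge\ 0.$$

*Proof.* Dots denote $t$-derivatives at $t=0$. Since $\log\det$ is concave and $\ddot w=\ddot A$, we have
$$G''(\eta)\le\operatorname{tr}(w^{-1}\ddot A)-(n-1)\ddot\ell.$$
Euler's series for the cotangent says that
$$\kappa=\sum_{j\ge1}\frac2{D_j},\qquad D_j=j^2\pi^2-|p|^2.$$
Thus $\kappa$ increases with $r$. Since $\nabla_p\ell=\kappa p$, it follows that $\ddot\ell\ge\kappa|q|^2$.

Now fix a vector $\xi$ and put $a=p\wedge\xi$ and $b=q\wedge\xi$, so that $\dot a=b$. Then
$$\langle A\xi,\xi\rangle=|\xi|^2-2\sum_{j\ge1}\frac{|a|^2}{D_j},$$
and the series may be differentiated termwise. With $D=D_j$ and $z=b+2\langle p,q\rangle a/D$,
$$\frac12\frac{d^2}{dt^2}\frac{|a|^2}{D}=\frac{|z|^2}D+\frac{|a|^2|q|^2}{D^2}\ \ge\ \frac{|b|^2}{D+4r^2}.$$
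The inequality is Cauchy–Schwarz applied to $|b|\le|z|+2r|a||q|/D$. So every term is convex, and $D_1+4r^2\le4\pi^2$. Therefore $-\langle\ddot A\xi,\xi\rangle\ge\pi^{-2}|q\wedge\xi|^2$, that is, $-\ddot A\ge\pi^{-2}(|q|^2I-q\otimes q)$. ∎

## 3. The a priori estimate

**Proposition 3.** *Let $v$ be smooth and admissible, and suppose that $\psi=F[v]$ satisfies $|\psi|+|\nabla\psi|\le\Lambda$. Then*
$$|\nabla v|\le\pi-C^{-1},\qquad C^{-1}I\le w\le CI,$$
*where $C$ depends only on $n$, $\rho$ and $\Lambda$.*

*Proof.* All constants below depend only on $n,\rho,\Lambda$. Put $J=e^\psi$. By (3),
$$\det w=\Big(\frac r{\sin r}\Big)^{n-1}\frac J{\rho\circ S}.\tag{4}$$

If $n=1$, this gives $\delta\le w=1+v''\le\delta^{-1}$ for a constant $\delta\in(0,1]$. Averaging $\pm\big(v'(y)-v'(y\pm t)\big)\le(1-\delta)t$ over $t\in[0,2\pi]$ then gives $|v'|\le(1-\delta)\pi$.

Now let $n\ge2$, and put
$$h=\Delta v+n=\operatorname{tr}w+(n-1)r^2\kappa>0.$$
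It suffices to bound $h$ from above. Such a bound keeps $r$ away from $\pi$ and bounds $w$ from above, since $w\le hI$. Then (4) bounds $w$ from below.

**Step 1: differentiate along rotations.** Fix a point $e_0\in\mathbb S^n$. Let $\lambda$ be the largest eigenvalue of $\nabla^2v$ there, with unit eigenvector $e_1$. Complete these vectors to an orthonormal basis $e_0,\dots,e_n$ of $\mathbb R^{n+1}$. Then $\Delta=\sum X^2$, where $X$ runs over the rotation fields $y_ie_j-y_je_i$ with $i<j$.

The flow $R_t$ of $X$ consists of isometries, so $G[v]\circ R_t=G[v\circ R_t]$. Differentiating twice in $t$ and summing over $X$ gives
$$\Delta(G[v])=G'(\Delta v)+\sum_XG''(Xv),$$
where $G'$ is the linearization of $G$ at $v$.

The other term of $F[v]$ is $B(y,\nabla v)$, where $B(y,p)=\log\rho(\exp_yp)$ is smooth on the whole tangent bundle. Since $|\nabla v|<\pi$, the chain rule in normal coordinates gives
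$$\Delta\big(B(y,\nabla v)\big)=B_p\cdot\nabla\Delta v+O(1+|\nabla^2v|^2).$$
Also $\nabla^2v=w-A>-I$, so $|\nabla^2v|^2\le n(1+\lambda^2)$ at $e_0$. Adding the two identities and using $L=G'+B_p\cdot\nabla$, we obtain at $e_0$
$$Lh-\Delta\psi\ge-\sum_XG''(Xv)-C_0(1+\lambda^2).$$

By Lemma 2, every term $-G''(Xv)$ is nonnegative. Keep only $X=y_0e_1-y_1e_0$. At $e_0$ this field equals $e_1$ and has zero covariant derivative, so $\nabla(Xv)=\lambda e_1$. Writing $w^{-1}=(w^{ij})$, Lemma 2 gives
$$Lh-\Delta\psi\ge\Theta\lambda^2-C_0(1+\lambda^2),\qquad \Theta=\kappa+\pi^{-2}\sum_{i\ge2}w^{ii}.\tag{5}$$

**Step 2: $\Theta\ge C_0+1$ once $\lambda$ is large.** This is clear if $\kappa\ge C_0+1$. Otherwise $r$ is bounded away from $\pi$. Then $w_{11}\ge\lambda-C$, and $\det w\le C$ by (4). The arithmetic–geometric mean inequality and Cramer's rule give
$$\Big(\sum_{i\ge2}w^{ii}\Big)^{n-1}\ge\det(w^{ij})_{i,j\ge2}=\frac{w_{11}}{\det w}\ge\frac{\lambda-C}{C},$$
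which proves the claim.

For large $\lambda$, (5) now yields $Lh-\Delta\psi\ge\lambda^2-C_0\ge|\nabla\psi|^2$. The point $e_0$ was arbitrary, and $h\le n(\lambda+1)$. By Lemma 1(iii), there is therefore a constant $K\ge1$ such that
$$\operatorname{div}(Jw^{-1}\nabla h)\ge J(\Delta\psi+|\nabla\psi|^2)=\Delta J\qquad\text{on }\{h\ge K\}.\tag{6}$$

**Step 3: integrate.** Let $Z=\max(h,K)$ and $\gamma\ge1$. Multiply (6) by $Z^\gamma-K^\gamma$ and integrate by parts over $\mathbb S^n$. Since $w^{-1}\ge Z^{-1}I$ and $|\nabla J|\le\Lambda J$,
$$\int JZ^{\gamma-2}|\nabla Z|^2\le\Lambda\int JZ^{\gamma-1}|\nabla Z|.$$
By Cauchy–Schwarz, the square of the last integral is at most $\int JZ^{\gamma-2}|\nabla Z|^2\cdot\int JZ^\gamma$. Hence $\int JZ^{\gamma-1}|\nabla Z|\le\Lambda\int JZ^\gamma$. As $e^{-\Lambda}\le J\le e^\Lambda$, this gives
$$\int|\nabla Z^\gamma|\le C\gamma\int Z^\gamma.$$
The Sobolev embedding $W^{1,1}\subset L^\chi$, with $\chi=n/(n-1)$, now gives
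$$\|Z\|_{L^{\chi\gamma}}\le(C\gamma)^{1/\gamma}\|Z\|_{L^\gamma}.$$
Iterate over $\gamma=1,\chi,\chi^2,\dots$. The product of the constants converges, so $\sup Z\le C\int Z$. Finally $\int\Delta v=0$, so
$$\int Z\le\int(K+h)=(K+n)\operatorname{vol}(\mathbb S^n).\qquad∎$$

## 4. The equation with frozen interaction

Put $g=\log f^{-1}$. This is a $C^1$ bijection of $\mathbb R$ with $g'>0$.

In a chart, (3) turns an equation $F[v]=\psi$ into
$$\log\det\big(D^2v+E(y,Dv)\big)=\psi+\beta_0(y,Dv),$$
with $E$ and $\beta_0$ smooth where $r<\pi$. So (R) applies to any admissible $v$ for which $\psi$ is Lipschitz, and it can be iterated as far as the regularity of $\psi$ permits.

**Proposition 4.** *For every Lipschitz function $W$ on $\mathbb S^n$, the equation*
$$F[v]=\log\sigma+g(v-W)\tag{7}$$
*has a unique admissible solution $v_W$. Moreover, $\|v_W-v_{\widetilde W}\|_\infty\le\|W-\widetilde W\|_\infty$.*

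*Proof.* If $v$ and $\tilde v$ are admissible, then
$$F[v]\le F[\tilde v]\quad\text{at any maximum point of }v-\tilde v,\tag{8}$$
because there the gradients agree and $0<w\le\tilde w$. If $v$ and $\tilde v$ solve (7) for $W$ and $\widetilde W$, this gives $v-\tilde v\le W-\widetilde W$ at that point. By symmetry, the stated inequality and uniqueness follow.

For existence, assume first that $g$ and $W$ are smooth. For $t\in[0,1]$ consider
$$F[v]=\Psi_t(y,v):=(1-t)(\log\rho+v)+t\big(\log\sigma+g(v-W)\big).\tag{9}$$
Admissible solutions are smooth by (R). Let $\mathcal I$ be the set of $t$ for which one exists. Since $F[0]=\log\rho$, we have $0\in\mathcal I$.

The linearization $L-\partial_v\Psi_t$ is elliptic with negative zeroth-order coefficient, so it is an isomorphism $C^{2,\alpha}\to C^\alpha$. By the implicit function theorem, $\mathcal I$ is open.

Choose $M>0$ with $\Psi_1(\cdot,-M)<\log\rho<\Psi_1(\cdot,M)$. The same inequalities then hold for every $\Psi_t$. Comparing $v$ with $0$ by (8), at the maximum and at the minimum of $v$, gives $|v|\le M$. Together with $|\nabla v|<\pi$, this bounds the right side of (9) in $C^1$. Proposition 3 and (R) now bound $v$ in $C^{2,\alpha}$, uniformly in $t$. Proposition 3 also shows that $C^2$ limits of these solutions are admissible. So $\mathcal I$ is closed, and $1\in\mathcal I$.

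In general, mollify to obtain smooth $g_j\to g$ in $C^1_{\rm loc}$ with $g_j'>0$, and smooth $W_j\to W$ uniformly with bounded Lipschitz constants. One $M$ and one $\Lambda$ serve for all large $j$. So the bounds above are uniform in $j$, and a subsequence of the solutions converges in $C^2$ to an admissible solution of (7). ∎

## 5. Proof of the Theorem

The set
$$\mathcal K=\{W:\ \|W-V\|_\infty\le\|\phi\|_\infty,\ \operatorname{Lip}(W-V)\le\operatorname{Lip}\phi\}$$
is nonempty, convex and compact in $C(\mathbb S^n)$. For $W\in\mathcal K$ put $\nu_W=f^{-1}(v_W-W)\,m$. By (7) and Lemma 1(i), $\nu_W=(S_{v_W}^{-1})_\#\mu$, so $\nu_W$ is a probability measure. Hence
$$W\longmapsto V+\int\phi(\cdot,z)\,d\nu_W(z)$$
maps $\mathcal K$ into itself. It is continuous by Proposition 4, so by Schauder's theorem it has a fixed point $W$.

Write $v=v_W$, $\nu=\nu_W$ and $T=S_v^{-1}$. Then $T_\#\mu=\nu$ and
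$$v=f\Big(\frac{d\nu}{dm}\Big)+\int\phi(\cdot,z)\,d\nu(z)+V.$$
By Lemma 1(ii), $T$ is a Cournot–Nash equilibrium. By (7) and (R), $v\in C^{2,\alpha}$, and so $T\in C^{1,\alpha}$, for every $\alpha<1$.

Define the $c$-convex function
$$u(x)=-\min_y\big(c(x,y)+v(y)\big)=-c(x,Tx)-v(Tx).$$
Since $d(x,Tx)=|\nabla v(Tx)|<\pi$, the cost is smooth near the graph of $T$, and $u\in C^1$. The function $u+c(\cdot,Tx)$ has a minimum at $x$, so
$$\nabla u(x)=-\nabla_xc(x,Tx)=\exp_x^{-1}(Tx).\tag{10}$$
Thus $T=\exp\nabla u$, $|\nabla u|<\pi$ and $u\in C^{2,\alpha}$. The same minimum gives $(u_{ij}+c_{ij})\ge0$.

Differentiating (10) gives $u_{ij}+c_{ij}=-c_{is}T^s_j$, where $(c_{is})$ is invertible because $\exp_x^{-1}$ is a local diffeomorphism near $Tx$. So $(u_{ij}+c_{ij})>0$, and the left side of (1) equals $\det DT$. By (3) and (7),
$$\det DT(x)=\frac{\rho(x)}{\sigma(Tx)\,f^{-1}\big(v(Tx)-W(Tx)\big)}.$$
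Finally, $v(Tx)-W(Tx)=Q(x)$, by the definition of $u$, the fixed point property and $T_\#\mu=\nu$. This proves (1), and hence (a).

Under the hypotheses of (b), $g$ is locally $C^{k,\alpha}$ and $W=V+\int\phi(\cdot,z)\,d\nu(z)$ is $C^{k,\alpha}$. Applying (R) repeatedly to (7) gives $v\in C^{k+2,\alpha}$. Then $T\in C^{k+1,\alpha}$, and (10) gives $u\in C^{k+2,\alpha}$. ∎
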